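\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ab}{(\alpha,\beta)}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\begin{document}
\title{A short proof of Yu's theorem on\\ dually flat $\ab$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C. Yu showed that in dimension $n\geq3$ a non-trivial dually flat
$\ab$-metric is an explicit deformation of a dually flat Riemannian metric
and a dually related $1$-form. We give a short proof that starts from the
definition of dual flatness. A dimension count in one tangent space takes the
place of Xia's characterization, and no transformation formulas for sprays
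are needed.
\end{abstract}

\section{Introduction}
Dually flat Riemannian metrics come from the information geometry of
S.-I. Amari and H. Nagaoka \cite{AN}, and Z. Shen carried the notion over to
Finsler geometry \cite{Shen}. A Finsler metric $F$ on an open set
$U\subseteq\RR^n$ is {\it dually flat} if, in the coordinates of $U$,
\begin{equation}\label{df}
[F^2]_{x^ky^l}y^k-2[F^2]_{x^l}=0.
\end{equation}

Dually flat Randers metrics were characterized by X. Cheng, Z. Shen and
Y. Zhou \cite{CSZ}. To interpret their conditions, C. Yu \cite{YuR}
considered Riemannian metrics $\alpha=\sqrt{a_{ij}(x)y^iy^j}$ and $1$-forms
$\beta=b_i(x)y^i$ with
\begin{equation}\label{dr}
G^i_\alpha=2\theta y^i+\alpha^2\theta^i,\qquad
b_{i|j}=2\theta_ib_j+c(x)a_{ij}
\end{equation}
for some $1$-form $\theta=\theta_i(x)y^i$ and some function $c$. Here
$G^i_\alpha=\frac12\Gamma^i{}_{jk}y^jy^k$ is the spray of $\alpha$,
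$b_{i|j}$ is the covariant derivative of $\beta$, and indices are moved with
$a_{ij}$. The first equation implies that $\alpha$ is dually flat. When both
hold, $\beta$ is called {\it dually related} to $\alpha$.

An {\it $\ab$-metric} is a Finsler metric $F=\alpha\phi(\beta/\alpha)$, where
$\phi$ is smooth and positive on an interval $(-b_o,b_o)$ and
$b:=\|\beta\|_\alpha<b_o$. For $n\geq3$ and $\phi'(0)\neq0$, Q. Xia
\cite{Xia} expressed the dual flatness of $F$ by equations for $G^i_\alpha$
and $b_{i|j}$, and showed that outside a trivial case
\begin{equation}\label{phi}
s(k_2-k_3s^2)(\phi\phi'-s\phi'^2-s\phi\phi'')-(\phi'^2+\phi\phi'')
+k_1\phi(\phi-s\phi')=0
\end{equation}
with constants $k_1,k_2,k_3$. Building on this, Yu \cite[Theorem 1.2]{Yu}
obtained the theorem below. To state it, put
$$Q(t)=k_2-k_3t,\qquad P(t)=1+tQ(t)=1+k_2t-k_3t^2,$$
and fix a positive function $\eta$ on $\{P>0\}$ with
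\begin{equation}\label{eta}
\frac{\eta'}{\eta}=\frac{k_1-Q}{4P},\qquad\eta(0)=1.
\end{equation}

\begin{theorem}[Yu]\label{main}
Let $F=\alpha\phi(\beta/\alpha)$ be a Finsler metric on an open set
$U\subseteq\RR^n$, $n\geq3$, which is non-Riemannian on each component of
$U$. Assume that $\phi$ solves \eqref{phi}, that $\phi'(0)\neq0$, and, so
that the formulas below are defined, that $P(b^2)>0$. Then $F$ is dually flat
if and only if
\begin{equation}\label{rep}
\alpha=\eta(\bar b^2)\sqrt{\ba^2-\frac{Q(\bar b^2)}{P(\bar b^2)}\bb^2},
\qquad
\beta=-\frac{\eta(\bar b^2)}{\sqrt{P(\bar b^2)}}\,\bb
\end{equation}
for a dually flat Riemannian metric $\ba$ on $U$ and a $1$-form $\bb$ dually
related to it, where $\bar b=\|\bb\|_{\ba}$.
\end{theorem}

The inequality $P(b^2)>0$ is implicit in \cite{Yu}: the formulas \eqref{rep}
require $P(\bar b^2)>0$, and they force $\bar b=b$ (Lemma \ref{inverse}).
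Example \ref{ex} shows that it cannot be left out.

Since $k_1-Q=\frac12(2k_1-k_2-P')$, on the interval of $\{P>0\}$ containing
$0$ we have $\eta=P^{-1/8}\exp\{\frac18(2k_1-k_2)I\}$ with
$I(t)=\int_0^t\ud r/P(r)$. Writing $\Delta=k_2^2+4k_3$,
$$I(t)=\begin{cases}
t,&k_3=0,\ k_2=0,\\
k_2^{-1}\ln(1+k_2t),&k_3=0,\ k_2\neq0,\\
\frac1{\sqrt\Delta}\ln\Big(\frac{\sqrt\Delta+k_2}{\sqrt\Delta-k_2}\cdot
\frac{\sqrt\Delta-P'(t)}{\sqrt\Delta+P'(t)}\Big),&k_3\neq0,\ \Delta>0,\\
2t/(2+k_2t),&k_3\neq0,\ \Delta=0,\\
\frac2{\sqrt{-\Delta}}\Big(\arctan\frac{P'(t)}{\sqrt{-\Delta}}
-\arctan\frac{k_2}{\sqrt{-\Delta}}\Big),&k_3\neq0,\ \Delta<0.
\end{cases}$$
These are the five deformation factors listed in \cite{Yu}. Our proof uses
only \eqref{eta}.

The proof in \cite{Yu}, the only one we know of, quotes Xia's theorem for
both implications. It then follows the spray and the covariant derivative
through three successive $\beta$-deformations, with formulas quoted from
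\cite{YuH}. The later paper \cite{YuG} works with \eqref{df} directly for a
wider class of metrics, but it assumes \eqref{dr} and so does not give the
necessity.

The proof below uses none of these results. At a fixed point, \eqref{df} is a
{\it linear} condition on the first derivatives of $a_{ij}$ and $b_i$.
Equation \eqref{phi} supplies an $(n+1)$-dimensional space of solutions
(Lemma \ref{step1}), and the reflection $y\mapsto-y$ shows that there is no
room for more (Lemma \ref{step2}). The product rule then turns these
solutions into \eqref{dr} (Lemma \ref{step3}). We also treat the zeros of
$\beta$.

The deformation \eqref{rep} is Yu's, and so is the use of $\phi^2$ to
linearize \eqref{phi} \cite[Section 4]{Yu}. Lemma \ref{closed} is a variant
of Shen's description of dual flatness by a potential \cite{Shen}, and one
direction of Lemma \ref{related} appears in \cite[Section 3]{YuG}. The
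solutions in Lemma \ref{step1} are Xia's conditions on $\alpha$ and $\beta$,
rewritten in partial derivatives and reparametrized. Our use of the
reflection is akin to the familiar separation of rational and irrational
terms for Randers metrics. We do not need Xia's derivation of \eqref{phi},
since that equation is a hypothesis of Theorem \ref{main}.

\section{Preliminaries}
Write $A=\frac12\alpha^2$ and $\bar A=\frac12\ba^2$. We fix $x\in U$ and work
with differential forms on the vector space $T_xU$. For a function $f(x,y)$
and a form $\omega=\omega_k(y)\ud y^k$, let
$$\ud f=f_{y^k}\ud y^k,\qquad\delta f=f_{x^k}\ud y^k,\qquad
\omega_0=\omega_ky^k.$$
Thus $\mathrm d$ is the exterior derivative in $y$, and it treats functions
of $x$ as constants. If $\theta$ is a linear function on $T_xU$ and $f$ is
homogeneous of degree $p$ in $y$, let
\begin{equation}\label{D}
D_\theta f=\delta f-2pf\ud\theta-4\theta\ud f.
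\end{equation}
The operator $D_\theta$ obeys the product rule and equals $\delta$ on
functions of $x$.

\begin{lemma}\label{closed}
Let $\omega$ be a $1$-form on an open cone in $T_xU$ whose coefficients are
positively homogeneous of degree $2$. Then $\omega$ is closed if and only if
$\ud\omega_0=3\omega$. In particular, \eqref{df} holds at $x$ if and only if
$\delta(F^2)$ is closed.
\end{lemma}
\begin{proof}
Exact forms are closed. The converse follows from Euler's identity, which
gives
$(\omega_0)_{y^l}-3\omega_l=y^k\{(\omega_k)_{y^l}-(\omega_l)_{y^k}\}$.
For $\omega=\delta(F^2)$, the left side here is the left side of \eqref{df}.
\end{proof}

\begin{lemma}\label{related}
At any point, the equations \eqref{dr} are equivalent to
\begin{equation}\label{dr2}
D_\theta A=0,\qquad D_\theta\beta=\lambda\ud A,
\end{equation}
where $\lambda=c+2\theta_kb^k$. They imply that $\alpha$ satisfies
\eqref{df} there.
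\end{lemma}
\begin{proof}
Let $S_{ijk}=\theta_ia_{jk}+\theta_ja_{ik}+\theta_ka_{ij}$. The first
equation of \eqref{dr} reads $a_{il}\Gamma^l{}_{jk}=2S_{ijk}$. As $S$ is
totally symmetric, this is equivalent to $(a_{ij})_{x^k}=4S_{ijk}$, that is,
to $\delta A=4\ud(\theta A)$. This is the equation $D_\theta A=0$, and it
makes $\delta A$ closed. Given it, the second equation of \eqref{dr} becomes
$(b_i)_{x^k}=4\theta_ib_k+2\theta_kb_i+\lambda a_{ik}$, because
$(b_i)_{x^k}=b_{i|k}+2b^jS_{jik}$. This is $D_\theta\beta=\lambda\ud A$.
\end{proof}

\begin{lemma}\label{inverse}
Consider the pairs of an inner product and a linear function on $T_xU$ for
which the squared norm of the latter lies in $\{P>0\}$. Then \eqref{rep} is a
diffeomorphism of this set onto itself, with $b=\bar b$. Its inverse is
\begin{equation}\label{inv}
\ba^2=\eta^{-2}(\alpha^2+Q\beta^2),\qquad\bb=-\eta^{-1}\sqrt P\,\beta,
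\end{equation}
where $P,Q,\eta$ are evaluated at $b^2$.
\end{lemma}
\begin{proof}
If $1+qb^2>0$, then $\alpha^2+q\beta^2$ is positive definite and gives
$\beta$ the squared norm $b^2/(1+qb^2)$. Apply this to $(\alpha,\beta)$ with
$q=Q$, where $1+qb^2=P$, and to $(\ba,\bb)$ with $q=-Q/P$, where
$1+q\bar b^2=1/P$. We see that both maps are well defined and preserve the
norm. Hence $P,Q,\eta$ take the same values in both, and substitution shows
that the maps are mutually inverse.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $u=\phi^2$. Multiplied by $2$, equation \eqref{phi} becomes the linear
equation
\begin{equation}\label{u}
u''=k_1(2u-su')+s(k_2-k_3s^2)(u'-su'').
\end{equation}
Regard $L=F^2=\alpha^2u(s)$, $s=\beta/\alpha$, as a function of $A$ and
$\beta$. Then
\begin{gather*}
L_A=2u-su',\qquad L_\beta=\alpha u',\qquad L_{\beta\beta}=u'',\\
L_{A\beta}=\alpha^{-1}(u'-su''),\qquad L_{AA}=-\alpha^{-2}s(u'-su''),
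\end{gather*}
so \eqref{u} says that
\begin{equation}\label{L}
L_{\beta\beta}=k_1L_A+k_2\beta L_{A\beta}+k_3\beta^2L_{AA}.
\end{equation}
We abbreviate $N=L_\beta-k_1\beta L_A$.

Fix $x\in U$. Consider the pairs $(\xi,\zeta)$ of $1$-forms on $T_xU$ in
which the coefficients of $\xi$ are quadratic forms in $y$ and those of
$\zeta$ are linear forms in $y$. Let $\mathcal S$ be the vector space of such
pairs for which $L_A\xi+L_\beta\zeta$ is closed on $T_xU\setminus\{0\}$.
Since $\delta L=L_A\delta A+L_\beta\delta\beta$, Lemma \ref{closed} gives
\begin{equation}\label{crit}
F\text{ satisfies \eqref{df} at }x\iff(\delta A,\delta\beta)\in\mathcal S.
\end{equation}

\begin{lemma}\label{step1}
For every linear function $\theta$ on $T_xU$ and every $\tau\in\RR$, the
space $\mathcal S$ contains the pair
\begin{equation}\label{family}
\begin{aligned}
\xi&=4A\ud\theta+4\theta\ud A+\tau\beta\{k_3\beta\ud\beta-k_1\ud A\},\\
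\zeta&=2\beta\ud\theta+4\theta\ud\beta+\tau\{\ud A+(k_2-k_1)\beta\ud\beta\}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity $2AL_A+\beta L_\beta=2L$, so
$$L_A\xi+L_\beta\zeta=4\ud(\theta L)+\tau(N\ud A+K\ud\beta),$$
where $K=k_3\beta^2L_A+(k_2-k_1)\beta L_\beta$. This form is closed, because
$N_\beta=K_A$ is exactly \eqref{L}.
\end{proof}

\begin{lemma}\label{step2}
If $b(x)\neq0$, then every element of $\mathcal S$ has the form
\eqref{family}.
\end{lemma}
\begin{proof}
In \eqref{family} we have
$\zeta_0=6\theta\beta+\tau\{\alpha^2+(k_2-k_1)\beta^2\}$. If this vanishes,
then $\tau=0$ by restriction to $\ker\beta$, and hence $\theta=0$. So the
pairs \eqref{family} form a space of dimension $n+1$, and it suffices to
prove that $\dim\mathcal S\leq n+1$.

Equation \eqref{u} is linear, regular at $s=0$ and invariant under
$s\mapsto-s$, and $1+k_1s^2$ solves it. By uniqueness for the initial value
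problem, $u(s)+u(-s)=2u(0)(1+k_1s^2)$ for $|s|$ less than some $\epsilon>0$.
Thus, on the cone $|\beta|<\epsilon\alpha$,
\begin{equation}\label{even}
L(A,\beta)+L(A,-\beta)=2u(0)(2A+k_1\beta^2).
\end{equation}
We work on this cone. Let $(\xi,\zeta)\in\mathcal S$, and put
$\omega=L_A\xi+L_\beta\zeta$ and $\chi=\xi+k_1\beta\zeta$. The reflection
$\iota(y)=-y$ satisfies $\iota^*\xi=-\xi$ and $\iota^*\zeta=\zeta$.
Differentiating \eqref{even} in $A$ and in $\beta$, we therefore get
$\omega-\iota^*\omega=4u(0)\chi$. So $\chi$ is closed as well as $\omega$,
and Lemma \ref{closed} gives $\ud\chi_0=3\chi$ and $\ud\omega_0=3\omega$.
Since $\omega=L_A\chi+N\zeta$, these two equations yield
\begin{equation}\label{key}
NM=\chi_0\ud L_A+\zeta_0\ud N,\qquad\text{where }M:=3\zeta-\ud\zeta_0.
\end{equation}
At nonzero vectors of $\ker\beta$ we have $N=\alpha u'(0)\neq0$ and
$\ud L_A=\alpha^{-1}u'(0)\ud\beta\neq0$. Hence $N$ and $\ud L_A$ are nowhere
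zero on some nonempty open part $W$ of the cone.

{\it The linear map $(\xi,\zeta)\mapsto M$ is injective on $\mathcal S$.}
If $M=0$, then $\zeta_0=M_0=0$, and so $3\zeta=M+\ud\zeta_0=0$. By
\eqref{key} the polynomial $\chi_0$ vanishes on $W$. Hence
$\xi=\chi=\frac13\ud\chi_0$ vanishes on $W$, and thus everywhere.

{\it Its image has dimension at most $n+1$.}
Choose linear coordinates on $T_xU$ with $\alpha=|y|$ and $\beta=by^n$, and
write $M=M_i\ud y^i$, where the $M_i$ are linear forms. By \eqref{key}, at
each point of $W$ the form $M$ is a combination of $\ud A=\sum y^i\ud y^i$
and $\ud\beta=b\ud y^n$. Therefore
$$M_iy^j=M_jy^i\qquad(1\leq i,j\leq n-1)$$
on $W$, and hence identically. As $n-1\geq2$, it follows that $y^i$ divides
$M_i$, and that $M_i=\sigma y^i$ for all $i\leq n-1$ with a single constant
$\sigma$. So $M$ is determined by $\sigma$ and the $n$ coefficients of $M_n$.
\end{proof}

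\begin{lemma}\label{step3}
Define $\ba,\bb$ by \eqref{inv}. Then $(\delta A,\delta\beta)$ has the form
\eqref{family} at $x$ if and only if, for some linear function $\bar\theta$
and some $\lambda\in\RR$,
\begin{equation}\label{bar}
D_{\bar\theta}\bar A=0,\qquad D_{\bar\theta}\bb=\lambda\ud\bar A
\qquad\text{at }x.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $(\delta A,\delta\beta)$ is given by \eqref{family}. With
$D=D_\theta$, this means
$$DA=\tau\beta\{k_3\beta\ud\beta-k_1\ud A\},\qquad
D\beta=\tau\{\ud A+(k_2-k_1)\beta\ud\beta\}.$$
Let $t=b^2$. Since $t_{x^k}=2b^i(b_i)_{x^k}-b^ib^j(a_{ij})_{x^k}$, the form
$\delta t$ is the value of $2(\delta\beta-\delta A)$ at $y^i=b^i$. There
$2A=\beta=t$ and $\ud A=\ud\beta$, so the terms of \eqref{family} containing
$\theta$ cancel and
$$\delta t=2\tau\{1+(k_2-k_1)t-k_3t^2+k_1t\}\ud\beta=2\tau P\ud\beta.$$
Put $h=\frac14\tau(Q-k_1)$. From $Q'=-k_3$, $P'=2Q-k_2$ and \eqref{eta} we
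get
$$DQ=-2\tau k_3P\ud\beta,\quad D\ln\sqrt P=\tau(2Q-k_2)\ud\beta,\quad
D\ln\eta=-2h\ud\beta.$$
Now $\bar A=\eta^{-2}\tilde A$ and $\bb=\nu\beta$, where
$\tilde A=A+\frac12Q\beta^2$ and $\nu=-\sqrt P/\eta$. Using
$\ud\tilde A=\ud A+Q\beta\ud\beta$ and $k_3(1-P)=Q(Q-k_2)$, the product rule
gives
\begin{align*}
D\tilde A&=\tau\beta\big\{(Q-k_1)\ud A
 +[k_3+Q(k_2-k_1)-k_3P]\beta\ud\beta\big\}=4h\beta\ud\tilde A,\\
D\bar A&=4h\beta\ud\bar A+4h\bar A\ud\beta,\\
D\bb&=\nu\big\{\tau\ud A+[\tau(2Q-k_1)+2h]\beta\ud\beta\big\}
 =\tau\nu\eta^2\ud\bar A+6h\bb\ud\beta.
\end{align*}
By \eqref{D} and $\beta\ud\bb=\bb\ud\beta$, the last two lines are
\eqref{bar} with
\begin{equation}\label{par}
\bar\theta=\theta+\tfrac14\tau(Q-k_1)\beta,\qquad\lambda=-\tau\eta\sqrt P.
\end{equation}

For the converse, the chain rule gives
$(\delta\bar A,\delta\bb)=J(\delta A,\delta\beta)$, where the linear map $J$
depends only on $a_{ij}(x)$ and $b_i(x)$. It is invertible by Lemma
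\ref{inverse}. The computation above shows that $J$ sends the pair
\eqref{family} to the value of $(\delta\bar A,\delta\bb)$ prescribed by
\eqref{bar} and \eqref{par}. Every $(\bar\theta,\lambda)$ arises from some
$(\theta,\tau)$ in \eqref{par}, so the converse follows from the injectivity
of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inverse}, exactly one pair $(\ba,\bb)$ satisfies \eqref{rep},
namely the smooth pair \eqref{inv}. If it satisfies \eqref{dr}, then $F$ is
dually flat by Lemmas \ref{related}, \ref{step3}, \ref{step1} and
\eqref{crit}.

Conversely, let $F$ be dually flat. We may assume that $U$ is connected. The
open set $\{b\neq0\}$ is nonempty because $F$ is not Riemannian; let $V$ be
one of its components. By \eqref{crit} and Lemmas \ref{step2}, \ref{step3}
and \ref{related}, the pair $(\ba,\bb)$ satisfies \eqref{dr} at each point of
$V$, that is,
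\begin{equation}\label{final}
\bar\Gamma^i{}_{jk}=2(\bar\theta_j\delta^i_k+\bar\theta_k\delta^i_j
+\bar\theta^i\bar a_{jk}),\qquad
\bar b_{i|j}=2\bar\theta_i\bar b_j+c\,\bar a_{ij}.
\end{equation}
Let $f=\frac1{4n+8}\ln\det(\bar a_{ij})$. Taking traces in \eqref{final}
gives $\bar\theta_k=f_{x^k}$ and
$nc=\bar b^i{}_{|i}-2\bar\theta_i\bar b^i$. These formulas extend
$\bar\theta$ and $c$ smoothly to $U$, so it remains only to see that $V$ is
dense in $U$.

Let $X^i=e^{2f}\bar b^i$. On $V$, \eqref{final} gives
$(X^i)_{x^k}=\mu\delta^i_k$ with $\mu=e^{2f}(c-2\bar\theta_j\bar b^j)$.
Choosing $i\neq k$, we find $\mu_{x^k}=(X^i)_{x^ix^k}=(X^i)_{x^kx^i}=0$ (no
summation). Hence $X=\mu x+v$ on $V$, with $\mu$ and $v$ constant and not
both zero. The zero set $Z$ of $\mu x+v$ has at most one point. It contains
every boundary point of $V$ in $U$, since $X$ vanishes at such points. So $V$
is open and closed in the connected set $U\setminus Z$, and
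$V=U\setminus Z$. By continuity \eqref{final} holds on all of $U$. Thus $\ba$
is dually flat by Lemma \ref{related}, and $\bb$ is dually related to it.
\end{proof}

\section{An explicit example}
We close by showing that the condition $P(b^2)>0$ does not follow from the
other hypotheses.

\begin{example}\label{ex}
For $0<\varepsilon<1$, the function $\phi(s)=\sqrt{1+2\varepsilon s+s^2}$
solves \eqref{phi} with $(k_1,k_2,k_3)=(1,-1,0)$, so that $P(t)=1-t$. Take
$\alpha=|y|$ and $\beta=2y^1$. Then
$$F=\sqrt{|y|^2+4\varepsilon|y|y^1+4(y^1)^2}$$
is strongly convex for small $\varepsilon$, being a small perturbation of a
Euclidean norm. It is non-Riemannian, and it is dually flat because it does
not depend on $x$. However $P(b^2)=-3$, so by Lemma \ref{inverse} the pair
$(\alpha,\beta)$ has no expression \eqref{rep}.
\end{example}

Lemmas \ref{step1} and \ref{step2} make no use of the sign of $P$. Together
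with \eqref{crit}, they characterize dual flatness at every point where
$b\neq0$, including those where the deformation is undefined.

\end{document}
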